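\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Imt}{\operatorname{Im}\tau}

\begin{document}

\title{Classification and Stability of\\ Alice-Vortices and R7-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R7-branes are codimension-two defects of type IIB string theory around which the axio-dilaton transforms as $\tau\mapsto-\bar\tau$. Their gravitational backgrounds are known as formal far-field series, and exactly when $\tau$ is confined to a geodesic. We classify all asymptotically conical backgrounds with this monodromy and bounded $\tau$ at infinity. Each is given by a convergent series, labelled by a multipole order and one holomorphic function. We then prove a sharp lower bound on the gradient of $\tau$ along every circle around the brane, saturated for each tension and multipole order by one elementary solution. Although it breaks all supersymmetry, the extremal dipole solution obeys a positive energy theorem. As a consequence, it has no tachyon in any bosonic field of IIB supergravity when the Friedrichs boundary condition is imposed at its core.
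\end{abstract}

\tableofcontents

\section{Introduction}

Much of our control over branes in supergravity comes from supersymmetry. It reduces the field equations to conditions on holomorphic or harmonic functions, as for the seven-branes of \cite{GSVY}. It also selects the configuration of least energy and guarantees its stability. Branes without supersymmetry come with no such assurances. When their cores are nakedly singular there is particular cause for concern, since the negative mass Schwarzschild solution and the Levi-Civita line source are both unstable \cite{GD,Gleiser}.

The Cobordism Conjecture \cite{MV} nevertheless requires non-supersymmetric branes. Among the simplest are the R7-branes of type IIB \cite{DHMT}, whose monodromy is $\tau\mapsto-\bar\tau$, and which have been argued on topological grounds to be stable \cite{HMPT}. In axio-dilaton gravity such defects are called Alice-vortices.

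Their backgrounds were first studied by \c{C}avu\c{s}o\u{g}lu, Cveti\v{c}, Heckman, Kuntz and Murdia \cite{CCHKM}, who constructed a far-field power series with a dipole moment and a new free constant at each order. Convergence was not proved there, and stability was left open. Dibitetto, Gibson, Petri and Sterckx \cite{DGPS} then reduced the problem to the Ernst equation. By confining $\tau$ to a geodesic, which makes the equation linear, they found exact R7-branes with an $\mathrm{AdS}_9$ limit. They raised the question of more general solutions. Rotationally symmetric backgrounds with constant axion were treated in \cite{HK}.

In this paper we obtain counterparts of all three benefits of supersymmetry. We write the deficit angle as $2\pi\mu$ and call $\mu$ the tension.

First, we find the general far field of the full nonlinear system. It is specified by the order $n$ of the leading multipole of the warp factor and by one holomorphic function $G$. The series of \cite{CCHKM} is the case $n=1$, and it converges exactly when the series formed from its free constants does. The geodesic sector of \cite{DGPS} consists of the odd functions $G$.

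Second, every such background obeys a sharp inequality. For $n=1$ it implies
\begin{equation}\label{intro}
\mu\;\geq\;2-\tfrac18\,[\nu^2]_{\rm core}\,,
\end{equation}
where $\nu$ measures how fast $\tau$ runs relative to the warp factor and the bracket is an angular average. Equality picks out one solution for each tension, which we call the extremal vortex. Its profile is the seed solution of \cite{DGPS} with a different overall coefficient. What is new is its extremal property and the next result.

Third, the extremal vortex is stable in two senses. It has the least tension among all maximal initial data that share its core and are homogeneous along the brane, with no restriction on the size of the deformation. It also has no tachyon in any bosonic sector of IIB supergravity, provided that the Friedrichs boundary condition is imposed at the core. This includes the coupled metric and axio-dilaton modes singled out as the open case in \cite{CCHKM}. As far as we know, no dynamical stability result was previously available for a warped R7-brane.

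Several of our tools come from general relativity. The classification uses the characteristic initial value problem familiar from colliding plane waves \cite{Szekeres,HE}. The inequality is in the spirit of Geroch's monotonicity of mass \cite{Geroch}. The energy argument follows the strategy of Brill \cite{Brill} and its harmonic map refinements \cite{Dain,SZ,AKK}, and the passage from energy to stability follows \cite{HW,Gudapati}. The additional ingredient here is the contribution of the singular core. It takes the form of a relative entropy, and its sign is favourable whenever the extremal vortex is asymptotically conical.

Section \ref{sec:setup} collects the field equations and boundary conditions. Section \ref{sec:class} classifies the far fields, section \ref{sec:bound} derives the tension bound, and section \ref{sec:stab} treats stability. We conclude in section \ref{sec:conc}. Two analytic steps are carried out in the Appendices.

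\section{Alice-Vortices in Weyl Coordinates}\label{sec:setup}

In this section we recall the equations of \cite{CCHKM,DGPS} and specify the class of solutions to be studied.

\subsection{Axio-Dilaton Gravity}

The action and the metric ansatz are
\begin{equation}
S=\frac1{2\kappa^2}\int d^{10}x\,\sqrt{-g}\,\Big(R-\tfrac12|\partial\tau|^2\Big)\,,\qquad
ds^2=e^{f}\eta_{ab}\,dx^adx^b+e^{h}|dz|^2\,,
\end{equation}
where $f$, $h$ and $\tau=C_0+ie^{-\phi}$ depend only on $z$ and $\bar z$. Norms and inner products of derivatives of $\tau$ always refer to the hyperbolic metric, extended complex bilinearly:
\begin{equation}
\langle\partial_\mu\tau,\partial_\nu\tau\rangle=\frac{\partial_\mu\tau\,\partial_\nu\bar\tau+\partial_\nu\tau\,\partial_\mu\bar\tau}{2(\Imt)^2}\,.
\end{equation}

Einstein's equations make $\rho=e^{4f}$ harmonic. If $\rho$ is constant, they also force $\partial\tau\,\partial\bar\tau=0$. Otherwise we complete $\rho$ to a holomorphic function $w=\rho+i\zeta$ and write
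\begin{equation}\label{weyl}
ds^2=\rho^{1/4}\eta_{ab}\,dx^adx^b+\rho^{-7/8}e^{H}|dw|^2\,.
\end{equation}
In any holomorphic coordinate the remaining equations are
\begin{align}
\partial\bar\partial\tau&=\frac{2\,\partial\tau\,\bar\partial\tau}{\tau-\bar\tau}-\frac{\partial\rho\,\bar\partial\tau+\bar\partial\rho\,\partial\tau}{2\rho}\,,\label{ernst}\\
\partial w\,\partial H&=\rho\,\langle\partial\tau,\partial\tau\rangle\,.\label{Heq}
\end{align}
Equation \eqref{ernst} implies
\begin{equation}\label{hopf}
\bar\partial\big(\rho\,\langle\partial\tau,\partial\tau\rangle\big)=-\tfrac12\,\partial w\,\langle\partial\tau,\bar\partial\tau\rangle\,.
\end{equation}
Since $\langle\partial\tau,\bar\partial\tau\rangle=\frac14|\nabla\tau|^2$ is real, \eqref{Heq} is locally integrable, and
\begin{equation}\label{lapH}
\Delta H=-\tfrac12|\nabla\tau|^2\,.
\end{equation}

\subsection{Boundary Conditions}

By a \emph{vortex} of tension $\mu<1$ we mean a smooth solution, defined for large $|z|$, with the following properties:
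\begin{itemize}
\item $\tau$ is not constant, and $\tau\mapsto-\bar\tau$ under $z\mapsto e^{2\pi i}z$.
\item As $|z|\to\infty$, $f\to0$, $h+2\mu\log|z|$ stays bounded, and $\tau$ stays in a compact subset of the upper half-plane.
\end{itemize}
No series expansion is assumed.

The function $\rho$ cannot be constant. If it were, the real analytic function $\tau$ would be holomorphic or antiholomorphic on the double cover. The monodromy would then make it both, and hence constant.

Being bounded and harmonic, $\rho$ extends across $z=\infty$. Thus $w$ is single valued there, and we can arrange that $w-1$ has a zero, of some order $n\geq1$. We introduce a holomorphic coordinate $Z=re^{i\theta}=e^{i\theta_0}z+O(1)$, and a coordinate $t$ on the double cover, by
\begin{equation}\label{coords}
w=\frac{Z^n+a^n}{Z^n-a^n}=\frac{1+t^{2n}}{1-t^{2n}}\,,\qquad t=(a/Z)^{1/2}\,,\qquad a>0\,.
\end{equation}
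Spatial infinity is at $t=0$, the monodromy acts as $t\mapsto-t$, and $\rho$ is positive for $r>a$. Since $|dw/dz|\sim r^{-n-1}$, the condition on $h$ becomes
\begin{equation}\label{vdef}
H=-\frac{nv^2}{2}\log|t|+O(1)\,,\qquad v^2\equiv\frac{8(n+1-\mu)}{n}>8\,.
\end{equation}
We take $v$ to be positive.

\section{Asymptotic Solutions}\label{sec:class}

We now determine all vortices. The main point is that \eqref{ernst} has no singularity at $t=0$.

\subsection{The General Far Field}

Appendix \ref{app:conv} establishes two facts. The first is that the axio-dilaton of any vortex is a convergent power series in $t$ and $\bar t$. We may therefore treat $t$ and $\bar t$ as independent and set $\bar t=0$. The monodromy gives $\tau(0,0)=i\lambda$ with $\lambda>0$, and more generally
\begin{equation}\label{data}
\tau(t,0)=i\lambda\,e^{G(t)}\,,\qquad \bar\tau(t,0)=-i\lambda\,e^{G(-t)}\,,\qquad G(t)=\sum_{k\geq1}G_kt^k\,.
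\end{equation}
The second is that every convergent $G$ arises from exactly one solution of \eqref{ernst} near $t=0$ with the required monodromy. In particular, $G=0$ gives constant $\tau$.

It remains to impose \eqref{vdef}. Integrating \eqref{hopf} in $\bar t$ and using \eqref{data}, we can write \eqref{Heq} as
\begin{equation}\label{Ht}
\partial_tH=-\frac{\rho(t,0)}{w'(t)}\,\frac{G'(t)\,G'(-t)}{\cosh^2\frac12\big(G(t)-G(-t)\big)}-\frac12\int_0^{\bar t}\langle\partial\tau,\bar\partial\tau\rangle\,d\bar t\,.
\end{equation}
The integral is analytic at the origin. If $G_k$ is the first non-zero coefficient, the other term begins with
\begin{equation}
(-1)^k\,\frac{k^2G_k^2}{4n}\;t^{2(k-n)-1}\,.
\end{equation}
Condition \eqref{vdef} holds exactly when the singular part of \eqref{Ht} is $-nv^2/4t$. This requires $k=n$ and fixes $G_n^2$. The regular part then integrates to a real analytic function. It is invariant under $t\mapsto-t$, so the metric is single valued in $Z$.

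We have proved the following classification:
\begin{quote}\itshape
Choose $n\geq1$, $\mu<1$, $\lambda>0$ and a convergent series
\begin{equation}\label{class}
G(t)=\sum_{k\geq n}G_kt^k\,,\qquad G_n^2=(-1)^{n+1}\,\frac{8(n+1-\mu)}{n}\,,
\end{equation}
with arbitrary complex $G_{n+1},G_{n+2},\dots$. There is a vortex of tension $\mu$ satisfying \eqref{data}, unique up to an additive constant in $H$. Both $\tau$ and $H+\frac12nv^2\log|t|$ are convergent power series in $t$ and $\bar t$. Every vortex is of this form.
\end{quote}

\subsection{Comparison with Known Solutions}

For $n=1$, setting $Z=z+a$ gives the warp factor $\rho=1+a/z+a/\bar z$ of \cite{CCHKM}, and \eqref{class} reproduces their relation between the tension and the leading axion coefficient. Their free constants $c_k$ are the Taylor coefficients of $\tau(t,0)/\lambda$ in the variable $x=(a/z)^{1/2}=t/\sqrt{1-t^2}$. Their double series therefore converges near infinity if and only if $\sum c_kx^k$ has a non-zero radius of convergence.

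The solutions of \cite{DGPS} obey $|\tau|=\lambda$. By \eqref{data} this requires $G$ to be odd. Conversely, for odd $G$ the symmetry $\tau\mapsto\lambda^2/\bar\tau$ preserves the data, so uniqueness gives $|\tau|=\lambda$. The even part of $G$ is thus a whole function's worth of solutions outside that sector.

Equation \eqref{class} is also a selection rule. The warp factor starts at order $r^{-n}$ exactly when $\tau-i\lambda$ starts at order $r^{-n/2}$. The leading field is the axion for odd $n$ and the dilaton for even $n$.

\section{A Bound on the Tension}\label{sec:bound}

Having found infinitely many far fields for each tension, we look for a distinguished one. Nothing in this section assumes that $\tau$ lies on a geodesic, and no model of the core is needed.

\subsection{A Monotonic Flux}

Suppose that a vortex can be continued smoothly in $Z$ to the region $r\geq r_0$, where $r_0>a$. We equip this region with the auxiliary hyperbolic metric
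\begin{equation}
\gamma=\frac{|dw|^2}{\rho^2}=ds^2+n^2\sinh^2\!s\;d\theta^2\,,\qquad \tanh\frac s2=\Big(\frac ar\Big)^{n}\,.
\end{equation}
Spatial infinity is its centre $s=0$. The quantity
\begin{equation}
\nu\equiv|\nabla\tau|_\gamma=\frac{|\nabla\tau|}{|\nabla\log\rho|}
\end{equation}
does not depend on which conformal metric is used for the ratio, so it can be computed in the physical one.

From $|\partial\tau|\,|\bar\partial\tau|\leq\frac12(|\partial\tau|^2+|\bar\partial\tau|^2)$, together with \eqref{Heq} and \eqref{lapH}, we obtain
\begin{equation}\label{key}
-\Delta_\gamma H=\tfrac12\nu^2\;\geq\;|\nabla H|_\gamma\,.
\end{equation}
Equality holds exactly where $d\tau$ has rank at most one.

Let $[\,\cdot\,]$ denote the average over $\theta$, and define the flux $P(s)=-\sinh s\,[\partial_sH]$. The expansion of section \ref{sec:class} gives $P(0)=v^2/4$. Averaging \eqref{key}, we find
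\begin{equation}\label{mono}
P'=\tfrac12\sinh s\,[\nu^2]\;\geq\;\sinh s\,\big[\,|\nabla H|_\gamma\big]\;\geq\;P\,.
\end{equation}
Hence $e^{-s}P$ never decreases as we move inwards, and
\begin{equation}\label{chain}
v^2\;\leq\;4e^{-s}P(s)\;\leq\;(1-e^{-2s})\,[\nu^2]\,.
\end{equation}
In terms of $r$, this is our second result:
\begin{quote}\itshape
On every circle $r\geq r_0$, every vortex satisfies
\begin{equation}\label{bound}
[\nu^2]\;\geq\;\frac{8(n+1-\mu)}{n}\;\frac{(r^n+a^n)^2}{4a^nr^n}\,.
\end{equation}
\end{quote}

For $n=1$, \eqref{bound} says that the mean square of the flat gradient of $\tau$ in the $Z$-plane is at least $8(2-\mu)a/\big(r(r-a)^2\big)$. No choice of the free constants therefore avoids a singularity at or before $r=a$. If the solution reaches $r=a$, we obtain \eqref{intro} with $[\nu^2]_{\rm core}=\liminf_{r\to a}[\nu^2]$.

As a check, the asymptotically flat solution in eq.~(3.45) of \cite{DGPS} has $\nu\to\frac32+5\sin^2(\theta/2)$ at the core. Its mean square is $153/8$, while the bound for $\mu=0$ is $16$.

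\subsection{The Extremal Vortex}

For $n=1$ consider
\begin{equation}\label{ext}
\begin{gathered}
\tau_*=\lambda\,(\tanh\psi_*+i\sech\psi_*)\,,\qquad
\psi_*=v\,\arcsinh\frac{2\sqrt{ar}\,\sin(\theta/2)}{r-a}\,,\\
\rho=\frac{r^2-a^2}{|Z-a|^2}\,,\qquad
e^{H_*}=\ell^2\left(\frac{(r-a)^2}{4ar}\right)^{v^2/4},\qquad v^2=8(2-\mu)\,,
\end{gathered}
\end{equation}
where $\ell$ is a length. For $v=3/2$ this is the seed solution of \cite{DGPS}. That value is needed for an $\mathrm{AdS}_9$ limit but gives $\mu>1$, which is why a second mode was added there. We keep a single mode and take $v^2>8$.

To verify \eqref{ext}, set $w=\cosh(\xi+i\vartheta)$. Then
\begin{equation}\label{spher}
\rho=\cosh\xi\cos\vartheta\,,\qquad \sinh\frac{\psi_*}v=\pm\tan\vartheta\,,\qquad e^{H_*}=\ell^2\left(\frac{\cos^2\vartheta}{|w^2-1|}\right)^{v^2/4}.
\end{equation}
Along a geodesic with arc length $\psi$, \eqref{ernst} reduces to $\dv(\rho\nabla\psi)=0$. This holds because $\rho\,\partial_\vartheta\psi_*=\pm v\cosh\xi$. In the coordinate $\xi+i\vartheta$, both sides of \eqref{Heq} equal $-v^2\cosh\xi/(4\cos\vartheta)$. Finally,
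\begin{equation}
\nu^2=\frac{v^2\cosh^2\xi}{|w^2-1|}=v^2\,\frac{(r+a)^2}{4ar}\,,
\end{equation}
so \eqref{bound} is saturated on every circle. For general $n$ we replace $(Z,a)$ by $(Z^n,a^n)$ and use the value of $v$ in \eqref{vdef}. When $n$ is even we also replace the geodesic by $\tau_*=i\lambda e^{\psi_*}$.

Conversely, suppose that \eqref{bound} is saturated on one circle, or in the limit $r\to a$. By \eqref{chain}, $e^{-s}P$ is constant outside that circle, so both inequalities in \eqref{mono} are equalities there. The last of them makes $H$ a function of $s$ alone. From $P=\frac14v^2e^s$ we get
\begin{equation}
H=-\tfrac14v^2\log(e^{2s}-1)+\text{const}\,,
\end{equation}
which is $H_*$. Equations \eqref{Heq} and \eqref{lapH} determine the pullback of the hyperbolic metric in terms of $H$, so this pullback equals $d\psi_*^2$. Locally, $\tau$ is then a unit speed curve evaluated at $\psi_*$, and \eqref{ernst} makes that curve a geodesic. By analyticity this holds throughout. For odd $n$ the reflection must reverse the geodesic, which is therefore $|\tau|=\lambda$. For even $n$ it must fix the geodesic pointwise, so that $C_0=0$. We conclude:
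\begin{quote}\itshape
Up to the constants $\lambda$ and $\ell$ and the sign of $\psi_*$, the extremal vortex is the only vortex of given $n$ and $\mu$ which saturates \eqref{bound} on some circle or in the limit $r\to a$.
\end{quote}

The core of \eqref{ext} is a point of the transverse geometry. Indeed, the conformal factor of $|dZ|^2$ near $r=a$ is bounded by a multiple of
\begin{equation}
(r-a)^{v^2/2-7/8}\,|Z-a|^{-9/4}\;\leq\;(r-a)^{v^2/2-25/8}\,,
\end{equation}
which tends to zero because $v^2>8$. The circle $r=a$ thus lies at finite distance and has zero length.

\section{Stability}\label{sec:stab}

We now study deformations of the extremal vortex \eqref{ext}, whose tension we denote by $\mu_*=2-v^2/8$. All bosonic fields of IIB supergravity are allowed.

\subsection{Reduction to Three Dimensions}

For fields independent of $x^1,\dots,x^7$, write
\begin{equation}
ds^2=e^{-7f}ds_3^2+e^{f}\,\hat g_{mn}(dx^m+A^m)(dx^n+A^n)\,,\qquad\det\hat g=1\,.
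\end{equation}
The result is three-dimensional Einstein gravity with Lagrangian $R-\frac12(\partial\sigma)^2-\frac12|\partial\tau|^2+\dots$, where $\sigma=2\sqrt7f$. The omitted fields come from $\hat g$, $A^m$ and the form potentials, and they have non-negative energy density. The extremal vortex becomes
\begin{equation}
ds_3^2=-\rho^2(dx^0)^2+g_*\,,\qquad g_*=\rho^{b^2/2}e^{H_*}|dw|^2\,,\qquad\sigma_*=b\log\rho\,,\qquad b^2=\tfrac74\,.
\end{equation}
Its spatial slice $\Sigma$ is the half-plane $\rho>0$ with the point $w=1$ removed. That point is spatial infinity, while the core is the axis $\rho=0$ together with $w=\infty$.

For a slice with metric $g$ and extrinsic curvature $K$, the Hamiltonian constraint is
\begin{equation}\label{constraint}
\mathcal C\equiv\sqrt g\,\Big(R[g]-\tfrac12|\nabla\sigma|^2-\tfrac12|\nabla\tau|^2\Big)=\sqrt g\,\Big(|K|^2-(\tr K)^2+2\varepsilon\Big)\,.
\end{equation}
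Here $\varepsilon\geq0$ contains the kinetic energy of $\sigma$ and $\tau$ and the energy of all other fields. On a maximal slice, where $\tr K=0$, we have $\mathcal C\geq0$.

We call smooth fields $(g,\sigma,\tau)$ on $\Sigma$, with the reflection monodromy, \emph{admissible} if they satisfy two conditions:
\begin{itemize}
\item They have the same core as the extremal vortex. That is, near the circle $r=a$ we have $\sigma=\sigma_*$, $\tau=\tau_*$ and $g=e^ug_*$. The function $u$ is smooth up to the circle and vanishes on it, and $du=0$ at $Z=a$.
\item They are asymptotically conical with some tension $\mu$. That is, the conformal structure of $g$ extends smoothly across $w=1$. In a conformal coordinate $y$ centred there, $\sigma$ and $\tau$ are bounded and $g=e^\Gamma|dy|^2$, with $\Gamma+2(2-\mu)\log|y|$ bounded and of gradient $o(1/|y|)$.
\end{itemize}
The case $u=0$ describes deformations that leave a neighbourhood of the core untouched.\footnote{Allowing $u\neq0$ makes it easy to produce solutions of the constraint. Change $\sigma$ and $\tau$ arbitrarily in a compact region. Then $\mathcal C=0$ is a Poisson equation for $u$. Solve it with $u=0$ on the circle, and add the multiple of $\log(r/a)$ that gives $du=0$ at $Z=a$.}

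\subsection{Positive Energy}

Take admissible data. By the uniformization theorem there is a conformal coordinate $W=X+iY$ which maps $\Sigma$ onto the half-plane $X>0$ with one point $W_0=X_0+iY_0$ removed. Near the core, $W$ is a holomorphic function of $w$, and it extends across the core by reflection. We normalize it so that $W=w+O(1/w)$ for large $w$. On the axis it defines a reparametrization $Y(\zeta)$ with $Y'>0$ and $Y-\zeta=O(1/\zeta)$.

We compare the data with an extremal vortex whose spatial infinity is at $W_0$. Let $R_-=|W-W_0|$, $R_+=|W+\overline W_0|$ and $S=\frac12(R_++R_-)$, and define
\begin{equation}\label{comp}
\sigma_1=b\log X\,,\qquad\cosh\frac{\psi_1}{v}=\frac SX\,,\qquad
e^{\Gamma_1}=\ell^2X^{b^2/2}\left(\frac{X^2}{S^2R_+R_-}\right)^{v^2/4}.
\end{equation}
For $W_0=1$ we have $S=\cosh\xi$, so this is \eqref{spher}. Other values of $W_0$ follow by a translation, a dilation and constant shifts of $\sigma_1$ and $\Gamma_1$. In all cases
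\begin{equation}\label{compeq}
\dv(X\nabla\sigma_1)=\dv(X\nabla\psi_1)=0\,,\qquad-\Delta\Gamma_1=\tfrac12\big(|\nabla\sigma_1|^2+|\nabla\psi_1|^2\big)\,,
\end{equation}
where derivatives now refer to the flat metric $|dW|^2$.

On the target space we use Fermi coordinates around the geodesic $|\tau|=\lambda$. The hyperbolic metric is then $d\omega^2+\cosh^2\!\omega\,d\psi^2$, and the monodromy reverses $\psi$ and fixes $\omega$. Choose the sign of $\psi_1$ to agree with that of $\psi$ near the axis. With $g=e^\Gamma|dW|^2$, set
\begin{equation}
\alpha=\sigma-\sigma_1\,,\qquad\beta=\psi-\psi_1\,,\qquad\chi=\Gamma-\Gamma_1\,,
\end{equation}
and introduce the single valued quantities
\begin{align}
J&=\chi\nabla X-X\nabla\chi-X\alpha\nabla\sigma_1-X\beta\nabla\psi_1\,,\\
\mathcal E&=|\nabla\alpha|^2+|\nabla\beta|^2+|\nabla\omega|^2+\sinh^2\!\omega\,|\nabla\psi|^2\,.
\end{align}
Since $\sqrt g\,R[g]=-\Delta\Gamma$, equations \eqref{constraint} and \eqref{compeq} give
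\begin{equation}\label{divJ}
\dv J=X\big(\mathcal C+\tfrac12\mathcal E\big)\,.
\end{equation}

We integrate this over $\Sigma$. Appendix \ref{app:flux} evaluates the three outward fluxes of $J$. Spatial infinity contributes $4\pi X_0(\mu-\mu_*)$, the axis contributes $-\frac12(v^2-\frac94)\int\log Y'\,dY$, and $w=\infty$ contributes nothing. Using $\int(Y'-1)\,d\zeta=0$, we arrive at
\begin{equation}\label{energy}
4\pi X_0(\mu-\mu_*)=\int_\Sigma X\big(\mathcal C+\tfrac12\mathcal E\big)+\frac12\Big(v^2-\frac94\Big)\int_{-\infty}^{\infty}\big(Y'\log Y'-Y'+1\big)\,d\zeta\,.
\end{equation}
The bulk integral converges when $\mathcal C$ is non-negative or compactly supported. This follows from the convergence of the fluxes and the sign of the integrand.

The last integral in \eqref{energy} is a relative entropy. It is non-negative, and it vanishes only for $Y'=1$. Its coefficient changes sign at the $\mathrm{AdS}_9$ value $v=3/2$. An asymptotically conical vortex has $v^2>8$, so on a maximal slice every term on the right is non-negative.

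Suppose that $\mu=\mu_*$. Then all of these terms vanish, and $W=w$ near the core. From $\mathcal E=0$ we get $\alpha=\beta=\omega=0$, and hence $W_0=1$. The function $\chi$ is now harmonic and bounded, and it vanishes on the axis, so $\chi=0$. Finally, $\mathcal C=0$ gives $K=0$ and $\varepsilon=0$. This proves a positive energy theorem:
\begin{quote}\itshape
Every maximal initial data set of IIB supergravity which is independent of $x^1,\dots,x^7$ and admissible has $\mu\geq\mu_*$. Equality holds only if $K=0$, $\varepsilon=0$ and $(g,\sigma,\tau)$ is the extremal vortex up to a diffeomorphism.
\end{quote}

\subsection{The Fluctuation Spectrum}

We turn to linearized modes of eight-dimensional mass squared $m^2\neq0$, with arbitrary momentum along the brane. A complexified Lorentz transformation brings such a mode to the form $e^{-imx^0}$ times a function on $\Sigma$. The three-dimensional description therefore applies to all of them.

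The fields from $\hat g$, $A^m$ and the form potentials are trivial in the background and decouple at quadratic order. They are free scalars and Maxwell fields on a static geometry, and their kinetic and potential energies are sums of squares. The sector that needs an argument is $q=(k_{ij},\delta\sigma,\delta\tau)$, where $k_{ij}=\delta g_{ij}$.

Because $m\neq0$, we can use $x^0\mapsto x^0+\xi^0$ to give $\delta g_{00}$ the same relative size as $\delta g_{11}$, and transverse diffeomorphisms to remove $\delta g_{0i}$. The ten-dimensional metric then has the form $e^f\eta_{ab}dx^adx^b+e^{-7f}g_{ij}dx^idx^j$. The linearized equation $R^0{}_0=R^1{}_1$ reads $\partial_0^2\big(6\,\delta f+\tr k-14\,\delta f\big)=0$, so
\begin{equation}\label{trace}
\tr k=8\,\delta f\,.
\end{equation}

Expand $\mathcal C=\epsilon\,\mathcal C_1[q]+\epsilon^2\mathcal C_2[q]+\dots$ around the background. With zero shift and lapse $\rho+\delta N$, the quadratic ADM Lagrangian is
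\begin{equation}\label{L2}
L_2=\|\dot q\|^2-\mathcal Q[q]+\int\delta N\,\mathcal C_1[q]\,,\qquad\mathcal Q[q]=-\int\rho\;\mathcal C_2[q]\,,
\end{equation}
where
\begin{equation}
\|q\|^2=\int\frac{\sqrt{g_*}}{\rho}\Big(\tfrac14|k|^2-\tfrac14(\tr k)^2+\tfrac12\delta\sigma^2+\tfrac12|\delta\tau|^2\Big)\,.
\end{equation}
This form is indefinite in general. On fields obeying \eqref{trace}, however, the bracket equals $\frac14|k^{\rm TF}|^2+6\,\delta f^2+\frac12|\delta\tau|^2$, where $k^{\rm TF}$ is the trace-free part. It is thus a norm on such fields, and we denote the inner product by $(\,\cdot\,,\cdot\,)$.

Let $\mathcal D$ be the space of smooth, compactly supported $q$ that obey \eqref{trace} and the linearized constraints. We claim that
\begin{equation}\label{Qpos}
\mathcal Q[q]\geq0\qquad\text{for all }q\in\mathcal D\,.
\end{equation}
To see this, add $\epsilon q$ to the background. The resulting fields are admissible with $\mu=\mu_*$, so \eqref{energy} gives $\int X\mathcal C\leq0$. Since $\mathcal C_1[q]=0$, we have $\mathcal C=\epsilon^2\mathcal C_2+O(\epsilon^3)$, with compact support. Moreover $X\to\rho$ uniformly on that support as $\epsilon\to0$, because the normalized solution of the Beltrami equation depends continuously on its coefficient \cite{AB}. Dividing by $\epsilon^2$ proves \eqref{Qpos}.

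A naked singularity requires a boundary condition. We use the Friedrichs condition \cite{Wald,IW}, which assigns no energy of its own to the boundary. It admits a mode $q$ if $q$ is the limit in norm of a sequence $q_j\in\mathcal D$ that is also Cauchy with respect to $\mathcal Q$. We extend both forms sesquilinearly to complex fields. Testing the equations of motion of \eqref{L2} against $q_j$ removes the lapse term, and we find
\begin{equation}
\lim_{l\to\infty}\mathcal Q(q_j,q_l)=\mathcal Q(q_j,q)=m^2\,(q_j,q)\,.
\end{equation}
The first equality holds because $q_j$ is smooth and compactly supported. Sending $j\to\infty$ gives
\begin{equation}
m^2\,\|q\|^2=\lim_{j\to\infty}\mathcal Q[q_j]\;\geq\;0\,.
\end{equation}
The same argument applies to the decoupled fields, whose potential energy is manifestly non-negative. We have therefore shown:
\begin{quote}\itshape
For every tension $\mu_*<1$, all bosonic modes of IIB supergravity around \eqref{ext} which obey the Friedrichs condition have real $m^2\geq0$.
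\end{quote}

\section{Conclusions}\label{sec:conc}

We have classified the far fields of Alice-vortices and R7-branes, proved their convergence, and shown that they obey a sharp bound relating the tension to the running of the axio-dilaton. The dipole solution that saturates the bound is elementary and has a point-like core. It minimizes the tension at fixed core and is free of tachyons. The two results are linked by the same number $v$. Opening up a conical region at infinity requires $v^2>8$, while the core contributes positive energy as soon as $v^2>9/4$.

All of these statements are made in classical two-derivative supergravity, which fails near the core and does not fix $\mu$. A microscopic R7-brane could impose a different boundary condition, or carry localized modes, and our spectral result does not cover those possibilities. The nonlinear theorem concerns maximal data that are homogeneous along the brane. It does not address quantum tunnelling.

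It would be interesting to extend \eqref{energy} to cores on which $\nu$ varies with angle. This would decide whether the solutions of \cite{DGPS} are stable as well. Their $\mathrm{AdS}_9$ region sits exactly at the value of $v$ where the core term vanishes. Another question is which non-geodesic functions $G$ give solutions that extend all the way to $r=a$.

\appendix

\section{Regularity and Convergence}\label{app:conv}

In this Appendix we prove the two facts used in section \ref{sec:class}.

\subsection{Regularity at Infinity}

Let $D$ be a small closed disc around $t=0$. Equation \eqref{ernst} says that $\tau$ is an $S^1$-invariant harmonic map into the hyperbolic plane, for the smooth metric $|dt|^2+\rho^2d\varphi^2$ on $D\times S^1$. A priori it is defined only for $t\neq0$.

We use three standard results. The Dirichlet problem for harmonic maps from a compact manifold with boundary into the hyperbolic plane has a unique smooth solution for smooth boundary data \cite{Hamilton}. The squared distance between two such harmonic maps is subharmonic \cite{SY}. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.

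Let $\tau'$ solve the Dirichlet problem on $D\times S^1$ with the boundary values of $\tau$. By uniqueness it is $S^1$-invariant. The squared distance between $\tau$ and $\tau'$ is then a bounded subsolution of $\dv(\rho\nabla\,\cdot\,)=0$ on the punctured disc, and it vanishes on $\partial D$. By the maximum principle it is bounded above by every positive multiple of the Green's function with pole at $t=0$. It therefore vanishes. Thus $\tau=\tau'$ is smooth, and hence analytic, at $t=0$.

\subsection{The Characteristic Problem}

Regard $t$ and $\bar t$ as independent variables, and $U=(\tau,\bar\tau)$ as a pair of independent functions. Equation \eqref{ernst} and its partner with $\tau\leftrightarrow\bar\tau$ have the form
\begin{equation}
\partial\bar\partial U=\mathcal F(t,\bar t,U,\partial U,\bar\partial U)\,,
\end{equation}
with $\mathcal F$ holomorphic as long as $\rho\neq0$ and $\tau\neq\bar\tau$. Both conditions hold near the origin. Reality turns \eqref{data} into data on the other characteristic,
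\begin{equation}
\tau(0,\bar t)=i\lambda\,e^{\overline G(-\bar t)}\,,\qquad\bar\tau(0,\bar t)=-i\lambda\,e^{\overline G(\bar t)}\,,
\end{equation}
where $\overline G$ has the complex conjugate coefficients.

The problem is equivalent to the fixed point equation
\begin{equation}
U(t,\bar t)=U_0(t,\bar t)+\int_0^t\!\!\int_0^{\bar t}\mathcal F\,,\qquad U_0=U(t,0)+U(0,\bar t)-U(0,0)\,.
\end{equation}
Consider holomorphic functions on the bidisc $|t|,|\bar t|<\epsilon$, with norm $\sup(|U|+|\partial U|+|\bar\partial U|)$. On a small fixed ball around $U_0$, the function $\mathcal F$ is bounded and Lipschitz, uniformly for small $\epsilon$. Each of the three terms in the norm retains at least one integration, and so gains a factor $\epsilon$. For small $\epsilon$ the right-hand side therefore maps the ball to itself and is a contraction. This gives a holomorphic solution.

The same equation determines the Taylor coefficients recursively in the total degree, so the solution is unique even among formal series. The equations and the data are preserved by complex conjugation combined with the exchanges $t\leftrightarrow\bar t$ and $\tau\leftrightarrow\bar\tau$. They are also preserved by $(\tau,\bar\tau)(t,\bar t)\mapsto-(\bar\tau,\tau)(-t,-\bar t)$. By uniqueness, the solution satisfies both the reality condition and the monodromy condition.

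\section{Fluxes in the Energy Identity}\label{app:flux}

Here we compute the outward flux of $J$ through the three boundaries of $\Sigma$.

\paragraph{Spatial infinity.} On the circle $|y|=\epsilon$ we have $\chi=2(\mu-\mu_*)\log\epsilon+O(1)$. The functions $\alpha$ and $\beta$ are bounded, $\nabla\sigma_1=O(1)$ and $\nabla\psi_1=O(\epsilon^{-1/2})$. Only the term $-X\nabla\chi$ survives as $\epsilon\to0$. The outward normal points towards $y=0$, so the flux is $4\pi X_0(\mu-\mu_*)$.

\paragraph{The axis.} Choose the branch on which $\psi_1$ is positive. As $X\to0$, \eqref{comp} gives $R_\pm\to S$ and $\psi_1=v\log(2S/X)+o(1)$. Hence $X\partial_X\sigma_1=b$, $X\partial_X\psi_1\to-v$, and
\begin{equation}\label{axis}
\Gamma_1-b\sigma_1+v\psi_1=-\tfrac12(b^2+v^2)\log X+v^2\log2+\log\ell^2+o(1)\,.
\end{equation}
The constant does not depend on $W_0$.

The data obey the same relation in the coordinate $w$, with $\rho$ in place of $X$, since $u$ vanishes on the axis. Passing from $w$ to $W$ lowers $\Gamma$ by $2\log|W'|$. On the axis, both $|W'|$ and $X/\rho$ tend to $Y'$. Subtracting \eqref{axis}, we obtain
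\begin{equation}
\chi-b\alpha+v\beta\;\longrightarrow\;\tfrac12\big(b^2+v^2-4\big)\log Y'=\tfrac12\Big(v^2-\frac94\Big)\log Y'\,.
\end{equation}
The differences $\alpha$, $\beta$ and $\chi$ are smooth up to the axis, so $X\partial_X\chi\to0$. The expression above is therefore the limit of $J_X$, and the outward flux is $-\frac12(v^2-\frac94)\int\log Y'\,dY$. The integral converges because $Y'-1=O(\zeta^{-2})$.

\paragraph{The point $w=\infty$.} Consider the semicircle $|W|=L$ for large $L$. There $w=W+O(L^{-1})$, $\rho=X\big(1+O(L^{-2})\big)$ and $u=O(L^{-2})$. From \eqref{spher} and \eqref{comp},
\begin{equation}
S^2R_+R_-=|W-iY_0|^4\big(1+O(L^{-2})\big)\,,\qquad\sinh\frac{\psi_1}{v}=\frac{Y-Y_0}{X}\big(1+O(L^{-2})\big)\,.
\end{equation}
The background obeys the same formulae with $W$ replaced by $w$ and $Y_0=0$. It follows that, uniformly up to the axis,
\begin{equation}
\alpha=O(L^{-2})\,,\qquad\beta=O(L^{-1})\,,\qquad\chi=-\frac{v^2Y_0Y}{L^2}+O(L^{-2})\,,\qquad\partial_L\psi_1=O(L^{-2})\,.
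\end{equation}
The expansion of $\chi$ can be differentiated in $L$, and $\partial_L\sigma_1=b/L$. The radial component of $J$ is therefore
\begin{equation}
J_L=-\frac{2v^2Y_0\,XY}{L^3}+O(L^{-2})\,.
\end{equation}
The first term is odd in $Y$ and integrates to zero. The remainder gives a flux of order $1/L$, which vanishes in the limit.

\end{document}
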